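\documentclass[a4paper]{jpconf}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}

\newcommand{\forests}{\mathfrak{F}}
\newcommand{\infragr}{\mathfrak{I}'}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{All-Order Finiteness of the Flexible Divergence Elimination Method for Lepton Magnetic Moments in Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High-order contributions of quantum electrodynamics (QED) to the lepton anomalous magnetic moments (AMM) are calculated by subtracting ultraviolet (UV), infrared (IR) and mixed divergences under the integral sign. Volkov's flexible method does this with one forest formula. The finiteness of its integrals has been tested up to five loops, but proved only for diagrams that have no lepton loops and need no subtraction.

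We prove it for every diagram of every order, with any lepton loops and any positive lepton masses. The subtracted Feynman parametric integrand satisfies $|I(z)|\leq C(\min_l z_l)^{1/2}/(z_1\cdots z_N)$, and the exponent $1/2$ is the best possible. As a consequence, a simple Monte Carlo density gives a finite variance in all orders. We also find the exact range of subtraction points allowed on the main lepton path.

The proof is an induction on the number of lines. It uses a flow equation that holds point by point in Schwinger parametric space.
\end{abstract}

\section{Introduction}

The measured electron AMM is \cite{experiment}
$$
a_e[\text{expt.}]=0.001\,159\,652\,180\,59(13),
$$
and the muon AMM is known to 127 parts per billion \cite{muon_experiment}. To match this precision, the QED series
$$
a_e(\text{QED})=\sum_{n\geq 1}\left(\frac{\alpha}{\pi}\right)^n\left[A_1^{(2n)}+\text{mass-dependent terms}\right]
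$$
is needed up to five loops, where only numerical results exist. The value $A_1^{(10)}=5.891(61)$ \cite{volkov_total} was obtained with the flexible subtraction method of Volkov \cite{volkov_acat,volkov_justification}, a development of his earlier procedure \cite{volkov_2015}. Its part without lepton loops was later confirmed in \cite{ahhn}. Volkov's forest formula also underlies the recent calculations with Sinc expansions \cite{easther}.

The method assigns one Feynman parametric integral to each diagram, and it is essential that all these integrals converge. The Bogoliubov--Parasiuk--Hepp theorem \cite{hepp} does not give this, because the photon is massless and the external leptons are on the mass shell. In \cite{volkov_justification} the cancellation is explained by power counting and checked numerically, and a rigorous treatment is left open. The closest rigorous result known to us is \cite{volkov_power}. It proves inequality (\ref{eq_main_feynman}) below, and shows that its exponent cannot be raised, for diagrams with no lepton loops and no UV divergent proper subdiagrams. These are diagrams in which nothing is subtracted. Here we remove both restrictions and keep the exponent.

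We use two known ideas. The first is Polchinski's induction by flow equations \cite{polchinski}, in its one-particle irreducible form \cite{wetterich}; it was applied to Euclidean QED and to massless fields by Keller and Kopper \cite{keller_kopper}. The second is the factorization of soft photons \cite{yfs}, which is behind the IR subtractions of \cite{cvitanovic} and the effective theory argument for the IR finiteness of the total AMM \cite{grozin}. What we add is a flow for a single diagram at fixed Schwinger parameters, its continuation to the mass shell, and a form of the factorization with a pointwise bound on the remainder.

\section{The method and the main inequality}\label{sec_method}

Let $G$ be a one-particle irreducible (1PI) diagram with two external lepton lines, one external photon line and $N\geq 3$ internal lines. All its lepton loops have even length, all lepton masses are positive, and the gauge is Feynman's. The external photon is attached to the vertex $x$. The lepton path between the external lepton lines is the \emph{main path}.

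A subdiagram with $N_l$ lepton legs and $n$ photon legs has the UV degree $\omega=4-\frac32N_l-n$. The UV divergent ones are the 1PI subdiagrams with $(N_l,n)=(2,1)$, $(2,0)$, $(0,2)$, $(0,4)$; in the method they contain all lines joining their vertices. For the first two types, with external lepton mass $m$, write
$$
\Gamma_{\mu}(p,0)=a(p^2)\gamma_{\mu}+b(p^2)p_{\mu}+c(p^2)\slashed{p}p_{\mu}+d(p^2)[\slashed{p},\gamma_{\mu}],\qquad \Sigma(p)=r(p^2)+s(p^2)\slashed{p}.
$$
The following operators are used \cite{volkov_acat,volkov_justification}.
\begin{itemize}
\item $A\Gamma=(A'\Gamma)\gamma_\mu$ and $L\Gamma=(L'\Gamma)\gamma_\mu$. Between on-shell spinors, $\Gamma_\mu(p,q)$ is a combination of $\gamma_\mu$, $-[\gamma_\mu,\slashed q]/4m$ and $q_\mu$. The numbers $L'\Gamma$ and $A'\Gamma$ are the first two coefficients at $q^2=0$. In particular, $L'\Gamma=a(m^2)+mb(m^2)+m^2c(m^2)$.
\item $U_0$ is the Taylor expansion of order $\omega$ at zero momenta. It acts on amplitudes with $N_l=0$.
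\item $U_1,U_2,U_3$ have the form
\begin{equation}\label{eq_U}
U\Gamma=a(M^2)\gamma_{\mu},\qquad U\Sigma=r(m^2)+ms(m^2)+s(M^2)(\slashed{p}-m),\qquad M^2\leq m^2.
\end{equation}
The point $M^2$ may depend on the operator and on the lepton type. The choice $U_3=L$ is also allowed.
\end{itemize}

Let $\infragr[G]$ be the set of vertex-like subdiagrams that contain $x$ and meet the main path. It is a chain\footnote{Suppose $G',G''\in\infragr[G]$ and $G'$ has a vertex outside $G''$. Since $G'$ is 1PI, it contains both lepton legs of $G''$. The same cannot hold with $G'$ and $G''$ exchanged.} $G_1\subset\ldots\subset G_T=G$. Let $\forests[G]$ be the set of forests of UV divergent subdiagrams that contain $G$. The subtraction formula is
\begin{equation}\label{eq_forest}
\sum_{F\in\forests[G]}\ \sum_{G'\in\infragr[G]\cap F}(-1)^{|F|-1}\prod_{D\in F}M^{G'}_D .
\end{equation}
For $D\in\infragr[G]$, the operator $M^{G'}_D$ is $A$ if $D=G'$, $L$ if $G'\subset D\subset G$, $L-U_1$ if $D=G\neq G'$, and $U_w$ if $D\subset G'$. Here $w=1$ if $x$ is on the main path and $w=3$ otherwise. For $D\notin\infragr[G]$, it is $U_0$ if $D$ has no lepton legs, $U_1$ if they are on the main path, and $U_2$ if they are on a lepton loop. The operators act from smaller to larger subdiagrams, and the coefficient of $\gamma_\mu$ is taken at the end.

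All terms are placed in one parametric space. From now on momenta and Dirac matrices are Euclidean, so that the virtuality $M^2$ means $p^2=-M^2$. A vertex gives $\gamma_\mu$, and a lepton or photon line $l$ with momentum $k$ gives
$$
\Delta_l=(m_l-i\slashed k)\,e^{-\alpha_l(k^2+m_l^2)}\qquad\text{or}\qquad\Delta_l=\delta_{\mu\nu}\,e^{-\alpha_lk^2}.
$$
We omit a constant factor common to all terms. At fixed $\alpha_l>0$ the loop integrals are Gaussian, and all amplitudes are entire functions of the external momenta. Let $J_G(\alpha)$ be the value of (\ref{eq_forest}) with these rules. The Feynman parametric integrand is
\begin{equation}\label{eq_I}
I_G(z)=\int_0^{\infty}\lambda^{N-1}J_G(\lambda z)\,d\lambda,\qquad z_l>0,\quad z_1+\ldots+z_N=1.
\end{equation}
We check in Section \ref{sec_feynman} that this agrees with the Minkowski definition in \cite{volkov_acat}.

\begin{maintheorem}
For every $G$ and every choice of the operators above there is a constant $C$ such that
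\begin{align}
|J_G(\alpha)|&\leq C\,\frac{\min(1,\alpha_{\min}^{1/2})\,\min(1,\alpha_{\max}^{-1/2})}{\alpha_1\cdots\alpha_N},\label{eq_main_schwinger}\\
|I_G(z)|&\leq C\,\frac{z_{\min}^{1/2}}{z_1\cdots z_N}.\label{eq_main_feynman}
\end{align}
In particular, both parametric integrals converge absolutely.
\end{maintheorem}

The last statement follows from $z_{\min}^{1/2}\leq(z_1\cdots z_N)^{1/2N}$ and the analogous inequalities for $\alpha$. The bounds are proved in Sections \ref{sec_flow}--\ref{sec_factorization}. Constants may depend on $G$, the masses and the subtraction points. By continuity we may assume that all $\alpha_l$ are different.

\section{Flow in Schwinger parameters and ultraviolet estimates}\label{sec_flow}

\subsection{Counterterms}

A \emph{block} is a single vertex of $G$ or a set of lines that forms a 1PI graph. It need not contain all lines joining its vertices; the ends of the omitted lines count as its legs. A block is \emph{divergent} if it has lines and $\omega\geq0$. A \emph{local term} for a divergent block is a covariant polynomial of degree at most $\omega$ in its external momenta. For $N_l=2$ this is a multiple of $\gamma_\mu$ or a combination of $1$ and $\slashed p$.

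Suppose each divergent block $D$ has a counterterm $C_D$, that is, a local term whose coefficients depend on the parameters of $D$. For a block $H$ put
\begin{equation}\label{eq_R}
R_H=\sum_{\mathcal S}\left(\text{amplitude of $H$ with each $D\in\mathcal S$ replaced by }C_D\right).
\end{equation}
Here $\mathcal S$ runs over all sets of pairwise disjoint divergent blocks in $H$, including the empty set and, if $H$ is divergent, $\{H\}$.

Assign $U_w$ to the elements of $\infragr[G]$, and $U_0$, $U_1$ or $U_2$ to the other divergent blocks as in (\ref{eq_forest}). Each of these operators is a projector onto local terms. Hence the conditions $UR_D=0$ determine all $C_D$ recursively. We call these the counterterms \emph{of the method}.

\begin{lemma}\label{lem_induced}
Suppose $H$ contains all lines joining its vertices. With the counterterms of the method, $R_H$ is given by Zimmermann's forest formula with the factors $-U_D$ and the subdiagrams of Section \ref{sec_method}.
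\end{lemma}

\begin{proof}
Let two legs of a divergent block $D$ be the ends of one line. Adding this line gives a block with $(N_l,n)=(0,0)$, $(0,1)$ or $(0,2)$. The first case is impossible because $G$ is connected, and the second because the lepton loops are even. So $D$ has type $(0,4)$, and exactly one line is missing from a photon self-energy subdiagram $\bar D$.

In (\ref{eq_R}) this line closes on the constant vertex $C_D$ and gives a constant tensor, which we absorb into $C_{\bar D}$. After this, only the subdiagrams of Section \ref{sec_method} occur in $\mathcal S$. Their counterterms are local and are fixed by $UR_D=0$. This is Bogoliubov's recursion, whose solution is the forest formula \cite{zimmermann}.
\end{proof}

\subsection{Cutoffs}

Give the line $l$ the scale $\Lambda_l=\alpha_l^{-1/2}$. For $\Lambda>0$ we define two truncations of (\ref{eq_R}).
\begin{itemize}
\item $R_H^\Lambda$ keeps the terms in which every line outside $\mathcal S$ has $\Lambda_l>\Lambda$.
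\item $Q_H^\Lambda$ keeps the terms in which every \emph{photon} line outside $\mathcal S$ has $\Lambda_l>\Lambda$.
\end{itemize}
At fixed $\alpha$ both are step functions of $\Lambda$ with at most $N$ jumps, and both equal $R_H$ for small $\Lambda$. For large $\Lambda$, and $H$ not a single vertex, $R^\Lambda_H$ is $C_H$ or $0$. For such a step function we write $f^0$ for the value at small $\Lambda$ and $\dot f^\Lambda=f^{\Lambda-0}-f^\Lambda$ for the jump. Thus
$$
f^{\Lambda}-f^{\Lambda''}=\sum_{\Lambda<\Lambda'\leq\Lambda''}\dot f^{\Lambda'}.
$$

Let $\Lambda=\Lambda_e$ for a line $e$ of $H$. Since $H$ is 1PI, deleting $e$ leaves a chain of blocks $B_1,\ldots,B_r$ joined by bridges $e_1,\ldots,e_{r-1}$, and $e$ closes the chain into a cycle. We call $e,e_1,\ldots,e_{r-1}$ the \emph{links}. In the terms that make up the jump, $e$ is outside $\mathcal S$. So each element of $\mathcal S$ lies in one $B_i$, the sum over $\mathcal S$ factorizes, and
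\begin{equation}\label{eq_jump}
\dot R_H^\Lambda=\int d^4\ell\;\Delta_e\,R^\Lambda_{B_r}\,\Delta^\Lambda_{e_{r-1}}\cdots\Delta^\Lambda_{e_1}\,R^\Lambda_{B_1}.
\end{equation}
Here $\ell$ is the momentum of $e$, indices are contracted as in $H$, and $\Delta^\Lambda_l$ is $\Delta_l$ if $\Lambda_l>\Lambda$ and $0$ otherwise. The same formula holds for $Q$, with $e$ a photon line and no cutoff on lepton links. The right side involves only smaller blocks and does not involve $C_H$.

\subsection{The form of the estimates}

For a function of the parameters of some set of lines, let $[\alpha]$ be the product of these parameters, and put
$$
\chi_\Lambda(\alpha)=\min\left(1,\max(1,\Lambda)\,\alpha_{\min}^{1/2}\right)\,\min\left(1,\frac{1}{\min(1,\Lambda)\,\alpha_{\max}^{1/2}}\right),\qquad\chi=\chi_1 .
$$
For the empty set, $\chi_\Lambda=1$. The following properties are immediate.
\begin{itemize}
\item $\chi_\Lambda(\alpha')\chi_\Lambda(\alpha'')\leq\chi_\Lambda(\alpha',\alpha'')$ for disjoint sets of lines.
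\item $\chi_\Lambda$ is nonincreasing for $\Lambda\leq1$ and nondecreasing for $\Lambda\geq1$.
\item $\Lambda\chi_\Lambda$ is nondecreasing and $\chi_\Lambda/\Lambda$ is nonincreasing for all $\Lambda$.
\end{itemize}
We call $f(\alpha)$ \emph{tame} if $[\alpha]\,|f|\leq C\chi$. Inequality (\ref{eq_main_schwinger}) says that $J_G$ is tame.

Let $k$ be the list of independent external momenta, measured from a reference point. In this section the reference point is zero. Consider the inequality
\begin{equation}\label{eq_estimate}
[\alpha]\,|f^\Lambda(\alpha;k)|\leq C\Lambda^d\chi_\Lambda(\alpha)\,(1+|k|/\Lambda)^\nu\qquad\text{for all $\alpha$ and }|\im k|\leq\rho\Lambda .
\end{equation}
We write $f=O_{\rm uv}(\Lambda^d)$ if, for all $\rho,\Lambda_0>0$, it holds for $\Lambda\geq\Lambda_0$ with some $C,\nu$. We write $f=O(\Lambda^d)$ if, for each $\rho$, it holds for $\Lambda\leq\Lambda_0$ with some $\Lambda_0\in(0,1]$ and some $C,\nu$.

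Both symbols obey the usual power counting. Exponents add in a product of factors that depend on disjoint sets of lines. A derivative in $k$ lowers $d$ by one, by Cauchy's inequality. The integral in (\ref{eq_jump}) raises $d$ by four, since $\Delta_e$ contains $e^{-\ell^2/\Lambda^2}$. For $\alpha_l\leq\Lambda^{-2}$ we have $\alpha_l\leq\Lambda^{-2}\chi_\Lambda(\alpha_l)$. So a photon link has $d=-2$ in both senses, and a lepton link with the cutoff is $O_{\rm uv}(\Lambda^{-1})$.

We call a counterterm $C_D$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(i)] The Taylor coefficients of $R^1_D$ at zero momenta are tame up to order $\omega$.
\item[(ii)] If $N_l=0$, then $U_0R_D=0$. If $D$ is a lepton self-energy block, then $R_D$ has $r(m^2)+ms(m^2)=0$.
\end{itemize}
There is a unique counterterm $C_D^{\rm ref}$ for which the coefficients in (i) vanish. Adding a local term with tame coefficients preserves (i).

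In Lemmas \ref{lem_uv}--\ref{lem_onshell} we assume that all divergent blocks properly contained in $H$ have good counterterms, and that $C_H$, if present, satisfies (i).

\begin{lemma}\label{lem_uv}
$R^\Lambda_H=O_{\rm uv}(\Lambda^{\omega(H)})$.
\end{lemma}

\begin{proof}
We use induction on the number of lines; a single vertex has $\omega=0$. Let the cycle in (\ref{eq_jump}) have $r_\gamma$ photon links and $r_l$ lepton links, $r_\gamma+r_l=r$. Then the jump has the exponent
$$
4+\sum_i\omega(B_i)-2r_\gamma-r_l=\omega(H).
$$
Put $t=\max(\omega+1,0)$. The derivatives of order $t$ vanish for large $\Lambda$, so they are sums of jumps at scales $\Lambda'>\Lambda$. Since $\omega-t\leq-1$, the function $\Lambda^{\omega-t}\chi_\Lambda$ is nonincreasing, and these derivatives are $O_{\rm uv}(\Lambda^{\omega-t})$.

A Taylor coefficient of order $j\leq\omega$ is its tame value at $\Lambda=1$ plus or minus the jumps between $1$ and $\Lambda$. Since $\Lambda^{\omega-j}\chi_\Lambda$ is nondecreasing for $\Lambda\geq1$, this coefficient is $O_{\rm uv}(\Lambda^{\omega-j})$. Taylor's formula with remainder completes the proof.
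\end{proof}

\section{Infrared estimates}\label{sec_ir}

In this section $H$ has $n$ photon legs and $N_l\in\{0,2\}$. If $N_l=0$, we call $H$ \emph{photonic}; then $n$ is even. If $N_l=2$, the block has its own main path, with mass $m$, which may be a part of a lepton loop of $G$. At the reference point the photon legs have zero momenta. The lepton legs carry a momentum $p$ along the $0$ axis with $p^2=-M^2$, $M^2\leq m^2$, so that $|\im p|\leq m$.

When a photon line is deleted from $H$, each lepton loop stays inside one block. The main path passes through consecutive blocks of the chain, and the links between these blocks belong to it. All other blocks are photonic, and all other links are photons. So the class of blocks with $N_l\leq2$ is closed under (\ref{eq_jump}) for $Q$. We route $p$ along the main path.

\subsection{Starting and summing the flow}

\begin{lemma}\label{lem_start}
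There is $\delta>0$ such that, for each fixed $\Lambda_0>0$ and some $C,\nu$,
\begin{equation}\label{eq_start}
[\alpha]\,|Q_H^{\Lambda_0}(\alpha;k)|\leq C\chi(\alpha)(1+|k|)^\nu\qquad\text{for }|\im k|\leq\delta .
\end{equation}
\end{lemma}

\begin{proof}
A single vertex is trivial. Otherwise, for $N_l=2$, we first reroute $p$. For each line of the main path choose a simple path that joins the lepton legs and avoids this line; it exists because $H$ is 1PI. Send the fraction $1-\eta$ of $p$ along the main path and divide the rest equally among the chosen paths. The line $l$ then carries $j_lp$, with $|j_l|<1$ on the main path and $|j_l|\leq\eta$ elsewhere. For small $\eta$ we have $|j_l\im p|<m_l$ on every lepton line. For $N_l=0$ put $j_l=0$.

Group the terms of $Q_H^{\Lambda_0}$ by the set $\mathcal T$ of lepton lines outside $\mathcal S$ that have $\Lambda_l\leq\Lambda_0$. For fixed $\mathcal T$, the graph $H\setminus\mathcal T$ consists of blocks $B$ and bridges $l$, and the sum over $\mathcal S$ turns them into $R_B^{\Lambda_0}$ and $\Delta_l^{\Lambda_0}$. When all momenta have bounded imaginary parts, these factors obey bounds of the form (\ref{eq_start}) by Lemma \ref{lem_uv}.

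The remaining loop momenta can be chosen as the momenta of some lines of $\mathcal T$. Shift their contours so that the momentum $k_l$ of each remaining line has $\im k_l$ within a constant times $\delta$ of $j_l\im p$. This is allowed, since each term is a polynomial times a decaying Gaussian. For small $\delta$ and $l\in\mathcal T$ we get $\re(k_l^2+m_l^2)\geq|\re k_l|^2+c$ with $c>0$. Hence
$$
\alpha_l|\Delta_l|\leq C\chi(\alpha_l)(1+|k_l|)\,e^{-|\re k_l|^2/\Lambda_0^2},
$$
and the loop integrals give (\ref{eq_start}).
\end{proof}

\begin{lemma}\label{lem_sum}
Let $f^\Lambda$ be a step function of $\Lambda$ with at most $N$ jumps, entire in $k$, that satisfies (\ref{eq_start}) and $\dot f=O(\Lambda^d)$. Then the Taylor coefficients of $f^0$ at $k=0$ of orders less than $d$ are tame. If they vanish, in particular if $d\leq0$, then $f=O(\Lambda^d)$.
\end{lemma}

\begin{proof}
Put $t=\max(d,0)$ and take $\Lambda_0$ small. A derivative of order $t$ is its value at $\Lambda_0$ plus the jumps at scales $\Lambda'\in(\Lambda,\Lambda_0]$. Since $d-t\leq0$ and $\chi\leq\chi_{\Lambda'}\leq\chi_\Lambda$, it is $O(\Lambda^{d-t})$.

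A Taylor coefficient of $f^0-f^\Lambda$ of order $j<d$ is a sum of jumps at scales $\Lambda'\leq\Lambda$. Since $\Lambda^{d-j}\chi_\Lambda$ is nondecreasing, it is $O(\Lambda^{d-j})$. Taking $\Lambda=\Lambda_0$ gives the first statement, and Taylor's formula gives the second.
\end{proof}

\subsection{Photonic and off-shell blocks}

\begin{lemma}\label{lem_off}
(a) If $H$ is photonic, then $\dot Q_H=O(\Lambda^{6-n})$. If $C_H$ is good or absent, then also $Q_H=O(\Lambda^{6-n})$.

(b) If $N_l=2$ and $M^2<m^2$, then $\dot Q_H=O(\Lambda^{2-n})$ and $Q_H=O(\Lambda^{\min(0,2-n)})$.
\end{lemma}

\begin{proof}
We use induction and write $n_i$ for the number of photon legs of $B_i$.

(a) The jump has the exponent $4-2r+\sum_i(6-n_i)=4-n+2r\geq6-n$. For $n=2,4$, the Taylor coefficients of $R_H$ up to order $4-n$ vanish by (ii). Those of order $5-n$ vanish because $R_H$ is a covariant tensor of even rank, and so is even in $k$. Now apply Lemma \ref{lem_sum}.

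(b) A link on the main path contains $e^{-c\alpha_l}$ with $c>0$, so it is $O(1)$. Let $n_i'$ be the number of photon legs of $H$ attached to $B_i$. A block on the main path has $n_i\leq n_i'+2$, so its exponent is at least $-n_i'$. A photonic block has the exponent $4-n_i'$. With $r_0$ photonic blocks there are $r_0+1$ photon links. The total is at least $4-2(r_0+1)+4r_0-n\geq2-n$, and Lemma \ref{lem_sum} applies.
\end{proof}

\subsection{On-shell blocks}

Now let $N_l=2$ and $p=(im,0,0,0)$. To extract the AMM we carry a spatial vector $q$ to first order. All identities are understood modulo terms quadratic in $q$, and every estimate refers both to the value and to the first $q$-derivatives at $q=0$. The power counting rules and Lemmas \ref{lem_start} and \ref{lem_sum} remain valid in this sense. Put
$$
p_\pm=p\pm q/2,\qquad P_\pm=(m-i\slashed p_\pm)/2m .
$$
Then
\begin{equation}\label{eq_P}
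p_\pm^2=-m^2,\qquad P_\pm^2=P_\pm,\qquad P_\pm\gamma_\mu P_\pm=-i\,p_{\pm\mu}P_\pm/m .
\end{equation}
We use two kinds of reference points. In an \emph{unmarked} block both lepton legs carry $p_+$ or both carry $p_-$, and $P$ denotes the corresponding projector. In a \emph{marked} block one photon leg brings in $q$, and the lepton enters with $p_-$ and leaves with $p_+$. Below, ``scalar'' means proportional to the unit spinor matrix; a scalar may have photon indices.

\begin{lemma}\label{lem_onshell}
The following estimates hold, where $C_H$ is assumed good or absent in those that concern $Q_H$ itself.

(a) $\dot Q_H=O(\Lambda^{1-n})$. If $n\geq1$, then $Q_H=O(\Lambda^{1-n})$. If $n=0$, then $Q_H=\zeta(1-P)+O(\Lambda)$ with a tame scalar $\zeta$.

(b) If $H$ is unmarked, then $PQ_HP=\sigma_HP+O(\Lambda^{2-n})$, where $\sigma_H=\frac12\trace(PQ_H)$.

(c) Let $q=0$, and let one photon leg have a spatial index. Then $\dot Q_H=O(\Lambda^{2-n})$. If $n\geq2$, then $Q_H=O(\Lambda^{2-n})$. If $n=1$, then $PQ_HP=O(\Lambda)$.
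\end{lemma}

\begin{proof}
We use induction; a single vertex is covered by (\ref{eq_P}). Consider a jump whose cycle has $r_0$ photonic blocks. If $r_0=0$, we route $q$ along the main path. If $r_0\geq1$, we first put $q=0$.

\emph{Links on the main path.} Such a link carries $p_\pm+k_l$, where $k_l$ is $\ell$ plus a combination of the external $k$. The sign of $\ell$ is the same in all of them, if we orient the cycle along the path. Given $\rho$, shift the contour to $\im\ell=(-\rho'\Lambda,0,0,0)$, with $\rho'$ so large that $\im k_{l,0}\leq-\Lambda$ in all these links. For small $\Lambda$,
$$
\re(k_l^2+2imk_{l,0})\geq2m\Lambda-|\im k_l|^2\geq m\Lambda .
$$
The function $\tau_l=\exp[-\alpha_l(k_l^2+2p_\pm\cdot k_l)]$ is therefore bounded by $e^{-m\Lambda\alpha_l}$ at $q=0$. Its $q$-derivative has an extra factor at most $\alpha_l|k_l|=(\Lambda\alpha_l)|k_l|/\Lambda$. For $j=1,2$ and $\Lambda\leq1$ we have $(\Lambda\alpha_l)^je^{-m\Lambda\alpha_l}\leq C\chi_\Lambda(\alpha_l)$. So, on the shifted contour,
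\begin{equation}\label{eq_link}
\tau_l=O(\Lambda^{-1}),\qquad\Delta_l=(2mP-i\slashed k_l)\tau_l=2m\tau_lP+O(1).
\end{equation}

\emph{Self-energy insertions.} Combine each maximal sequence of such links and lepton self-energy blocks into one factor $\Theta=\Delta Q\Delta\cdots Q\Delta$. We claim that
\begin{equation}\label{eq_theta}
\Theta=\theta P+O(1),\qquad\text{where $\theta$ is a scalar and }\theta=O(\Lambda^{-1}).
\end{equation}
Insert $P+(1-P)$ between all factors and at both ends. The term with $P$ everywhere has the required form, by (\ref{eq_link}) and by (a), (b) for the smaller blocks. In any other term, each link next to a factor $1-P$ gains one power of $\Lambda$. A self-energy block loses one power only if it has $1-P$ on both sides. If $u\geq1$ blocks lose, at least $u+1$ links gain; if none loses, at least one link gains. This proves (\ref{eq_theta}).

\emph{Power counting.} There remain $r_1\geq1$ blocks on the main path, each with $n_i\geq1$. They are joined by $r_1-1$ factors $\Theta$. There are $r_0+1$ photon links, so all blocks together have $n+2(r_0+1)$ photon legs. By Lemma \ref{lem_off}(a) and induction, the exponent of the jump is
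$$
4-2(r_0+1)-(r_1-1)+r_1+6r_0-n-2(r_0+1)=1-n+2r_0 .
$$
If $r_0\geq1$, the jump is $O(\Lambda^{3-n})$ at $q=0$. A $q$-derivative is a derivative in the external momenta and costs at most one power. Hence
\begin{equation}\label{eq_negligible}
\dot Q_H=O(\Lambda^{2-n})\qquad\text{if }r_0\geq1 .
\end{equation}
If $r_0=0$, then (\ref{eq_theta}) gives
\begin{equation}\label{eq_leading}
\dot Q_H=\int d^4\ell\;\Delta_e\,Q_{B_{r_1}}(\theta P)\cdots(\theta P)\,Q_{B_1}+O(\Lambda^{2-n}),
\end{equation}
where the $B_i$ now denote the remaining blocks. The integral is $O(\Lambda^{1-n})$.

(a) The jump has just been estimated. For $n\geq1$, Lemma \ref{lem_sum} applies directly. For $n=0$ it shows that $R_H(p_\pm)$ is tame. By (ii), $R_H(p_\pm)=\zeta(1-P)$ with $\zeta=-2ms(m^2)$. Apply the lemma again, to $Q_H-\zeta(1-P)$.

(b) Multiply (\ref{eq_leading}) by $P$ on both sides. By induction, each block can be replaced by $\sigma_{B_i}P$ with an error $O(\Lambda^{2-n})$ in the result. Together with (\ref{eq_negligible}), this shows that the jumps of $PQ_HP-\sigma_HP$ are $O(\Lambda^{2-n})$. By covariance and (\ref{eq_P}), the matrices $P\Gamma_\mu(p_\pm,0)P$, $P\Sigma(p_\pm)P$ and $P\,\partial_\mu\Sigma(p_\pm)P$ are scalar multiples of $P$. So the Taylor coefficients required in Lemma \ref{lem_sum} for $n=1$ and $n=0$ vanish.

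(c) In (\ref{eq_leading}) the leg with the spatial index is attached to some $B_i$. If $n_i\geq2$, this block gains a power by induction. If $n_i=1$, both links of $B_i$ are lepton lines. Then it stands between two projectors and again gains a power. Together with (\ref{eq_negligible}), this gives $\dot Q_H=O(\Lambda^{2-n})$. The other statements follow from Lemma \ref{lem_sum}, because $P\Gamma_j(p,0)P=0$ for a spatial index $j$.
\end{proof}

\subsection{The counterterms of the method}

\begin{lemma}\label{lem_good}
The counterterms of the method are good, except possibly those defined by $U_3=L$.
\end{lemma}

\begin{proof}
A divergent block that contains an element of $\infragr[G]$ is itself in $\infragr[G]$. So we can use induction without meeting the excepted counterterms. Let all counterterms inside $D$ be good, and give $D$ the counterterm $C_D^{\rm ref}$ for the moment. The counterterm of the method is then $C_D^{\rm ref}-UR_D$, and it satisfies (ii) by construction. It remains to show that $UR_D$ has tame coefficients. We use the first statement of Lemma \ref{lem_sum}.
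\begin{itemize}
\item For a photonic block, the jumps have $d=6-n>\omega$ by Lemma \ref{lem_off}(a).
\item For a vertex-like block, $a(M^2)=\frac14\trace[\gamma_1\Gamma_1(p,0)]$. The jumps of $\Gamma_1$ have $d=1$, by Lemma \ref{lem_off}(b) if $M^2<m^2$ and by Lemma \ref{lem_onshell}(c) if $M^2=m^2$.
\item For a lepton self-energy block, $r(m^2)$ and $s(m^2)$ are components of the on-shell value, and $d=1$ by Lemma \ref{lem_onshell}(a). For $M^2<m^2$, $s(M^2)$ is a multiple of $\trace[\gamma_1\,\partial\Sigma/\partial p_1]$. This is a first-order coefficient, and $d=2$ by Lemma \ref{lem_off}(b).\qedhere
\end{itemize}
\end{proof}

\section{Factorization and the proof of the main inequality}\label{sec_factorization}

\subsection{Factorization with a remainder}

If $x$ is on the main path of $G$, we add the single vertex $G_0=\{x\}$ to the chain $G_1\subset\ldots\subset G_T$. Let $\mathcal H$ be the set of blocks with $N_l=2$ that contain $x$ and meet the main path of $G$. We mark their leg at $x$. The elements of $\mathcal H$ with $n=1$ are exactly the $G_j$.

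For $G_i\subseteq H\in\mathcal H$, let $H/G_i$ be obtained by contracting $G_i$ to an ordinary vertex. This is a block of the diagram $G/G_i$, whose external photon is attached to the main path. We give $G/G_i$ the counterterms of the method. They are defined by $U_1$ for blocks containing the new vertex, and they coincide with those of $G$ for the other blocks. All of them are good by Lemma \ref{lem_good}. Put
$$
Y_H^\Lambda=P_+Q^\Lambda_HP_-,\qquad E^\Lambda_{H,i}=\tfrac12\trace\left(P_+Q^\Lambda_{H/G_i}P_-\right),
$$
where in $E$ the marked leg has the index $0$. Both are $O(\Lambda^{1-n})$ if the counterterms are good.

For $i\leq j$, let $Z_{ij}$ be the value of $E^0_{G_j,i}$ at $k=0$. It has no term linear in $q$, by invariance under spatial rotations. Thus
$$
Z_{ij}=L'R_{G_j/G_i},\qquad Z_{jj}=1 .
$$
Define matrices $F_j$, depending on $q$ and on the parameters of $G_j$, by the triangular system
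\begin{equation}\label{eq_F}
Y^0_{G_j}\big|_{k=0}=\sum_{i\leq j}F_iZ_{ij}.
\end{equation}
The functions $Z_{ij}$ are in general IR divergent. The next lemma shows that they contain all IR divergences of the left side.

\begin{lemma}\label{lem_fact}
Let $H\in\mathcal H$, and let all counterterms in $H$, including $C_H$, be good. Then $F_i$ is tame for each $G_i\subseteq H$, and
$$
X_H^\Lambda:=Y_H^\Lambda-\sum_{G_i\subseteq H}E^\Lambda_{H,i}F_i=O(\Lambda^{2-n}).
$$
\end{lemma}

\begin{proof}
We use induction on the number of lines. For $H=G_0$ we have $F_0=P_+\gamma_\mu P_-$ and $X_H=0$.

Otherwise, let $\Lambda=\Lambda_e$ for a photon line $e$ of $H$, and let $B$ be the block of the cycle that contains $x$. If $e$ belongs to $G_i$, then $E_{H,i}$ has no jump at $\Lambda$, and $G_i\not\subseteq B$. If $e$ does not belong to $G_i\subseteq H$, then $G_i\subseteq B$, and the cycle of $H/G_i$ is the cycle of $H$ with $B$ replaced by $B/G_i$. Therefore
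$$
\dot X_H=\dot Y_H-\sum_{G_i\subseteq B}\dot E_{H,i}F_i ,
$$
and the $F_i$ in this sum are tame by induction.

If the cycle has a photonic block, every term is $O(\Lambda^{2-n})$ by (\ref{eq_negligible}). If not, then $B\in\mathcal H$, and we use (\ref{eq_leading}). Each block other than $B$ is unmarked and stands between two projectors. By Lemma \ref{lem_onshell}(b) it can be replaced by a scalar times the projector. This gives
$$
\dot Y_H=\int d^4\ell\;K\,Y_B+O(\Lambda^{2-n}),\qquad\dot E_{H,i}=\int d^4\ell\;K\,E_{B,i}+O(\Lambda^{2-n}).
$$
The kernel $K$ is the product of $\Delta_e$ and the scalars $\theta$ and $\sigma$. It is \emph{the same} in all these formulas, since it involves only lines outside $B$. Hence
$$
\dot X_H=\int d^4\ell\;K\,X_B+O(\Lambda^{2-n})=O(\Lambda^{2-n}),
$$
because by induction $X_B$ has one more power of $\Lambda$ than our bound for $Y_B$.

If $n\geq2$, then $X_H$ satisfies (\ref{eq_start}), and Lemma \ref{lem_sum} finishes the proof. If $n=1$, then $H=G_j$ for some $j$. The function $X_H+F_j$ involves only the $F_i$ with $i<j$, so it satisfies (\ref{eq_start}). Its jumps are $O(\Lambda)$, and by (\ref{eq_F}) its value at $\Lambda=0$, $k=0$ is $F_j$. Lemma \ref{lem_sum} shows first that $F_j$ is tame, and then that $X_H=O(\Lambda)$.
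\end{proof}

The numbers $L'\Gamma$ and $A'\Gamma$ are fixed linear functions of $P_+\Gamma_\mu P_-$, taken to first order in $q$. Let $\varphi_j$ and $f_j$ be the values of these two functions on $F_j$. If $G_0$ is present, then $f_0=0$. So (\ref{eq_F}) gives
\begin{equation}\label{eq_components}
L'R_{G_j}=\sum_{i\leq j}\varphi_iZ_{ij},\qquad A'R_{G_j}=\sum_{1\leq i\leq j}f_iZ_{ij}.
\end{equation}

We can now treat the case $w=3$, $U_3=L$, in which $G_0$ is absent. Suppose the counterterms of $G_1,\ldots,G_{j-1}$ are good. They give $L'R_{G_i}=0$, so $\varphi_i=0$ for $i<j$. Give $G_j$ the counterterm $C^{\rm ref}_{G_j}$, which is good because (ii) is empty for vertex-like blocks. Then $L'R_{G_j}=\varphi_j$ is tame by Lemma \ref{lem_fact}. So the counterterm $C^{\rm ref}_{G_j}-LR_{G_j}$ of the method is good too.

Thus all counterterms of the method are good in all cases, and \emph{$f_T$ is tame}.

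\subsection{Identification with the forest formula}

For $1\leq i<j\leq T$, take the amplitude of $G_j/G_i$ and apply the forest subtractions for all subdiagrams that do not contain the contracted vertex. Let $\mathbf L_{ij}\gamma_\mu$ and $\mathbf U_{ij}\gamma_\mu$ be the results of applying $L$ and $U_1$ to it. We regard $\mathbf L$ and $\mathbf U$ as strictly upper triangular $T\times T$ matrices. Let $\mathbf a=(A'R_{G_j})_{j=1}^T$ and $\mathbf f=(f_j)_{j=1}^T$ be row vectors, and let $Z$ be the upper triangular matrix $(Z_{ij})_{1\leq i\leq j\leq T}$.

Let $G_i$ and $G_j$ be consecutive elements of $\infragr[G]$ in a forest. Any other element of the forest inside $G_j$ is either inside $G_i$ or disjoint from it. So the sum over forests with a given subchain of $\infragr[G]$ factorizes.

In (\ref{eq_forest}) with $G'=G_i$, the sum over the forests inside $G_i$ gives $\mathbf a_i$, by Lemma \ref{lem_induced} and $A\gamma_\mu=0$. Each intermediate element of the subchain gives a factor $-\mathbf L$. If $i<T$, the last element gives $-(\mathbf L-\mathbf U)$. Hence
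$$
J_G=\left[\mathbf a-\mathbf a(1+\mathbf L)^{-1}(\mathbf L-\mathbf U)\right]_T=\left[\mathbf a(1+\mathbf L)^{-1}(1+\mathbf U)\right]_T .
$$
The same expansion of $L'R_{G_j/G_i}$ gives
$$
Z=1+(1+\mathbf U)^{-1}(\mathbf L-\mathbf U)=(1+\mathbf U)^{-1}(1+\mathbf L).
$$
By (\ref{eq_components}), $\mathbf a=\mathbf fZ$. Therefore $J_G=[\mathbf aZ^{-1}]_T=f_T$, which proves (\ref{eq_main_schwinger}).

\subsection{Passage to Feynman parameters}\label{sec_feynman}

By Gaussian integration, $J_G$ is a finite sum of terms $g(\alpha)e^{-W(\alpha)}$. Here $g$ and $W$ are rational and homogeneous, of degrees $h-N$ and $1$.

The integer $h$ is positive, as noted in \cite{volkov_2015}. Indeed, by dimensional analysis $2h$ is the total degree of $g$ in the masses and subtraction scales. All operators give polynomials in these quantities. Each term contains $A$, which supplies a factor $m$ through the Gordon identity.

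The function $W$ is a sum over the reduced diagrams of the forest. Each contributes $\sum m_l^2\alpha_l-M^2\Omega$, where the sum is over its lepton lines and $M^2\leq m^2$ is the point at which it is evaluated. Here $\Omega$ is the resistance between its lepton legs in the circuit with resistances $\alpha_l$, and $\Omega=0$ for a photonic diagram. This resistance is at most the sum of $\alpha_l$ along the main path of the reduced diagram. For the outermost diagram, which is 1PI and has a nonempty main path, it is strictly smaller. So $W>0$.

Each term therefore contributes $(h-1)!\,g(z)/W(z)^h$ to (\ref{eq_I}). The Minkowski rules give the same expression with $W-i\varepsilon$ in place of $W$, so the two definitions agree as $\varepsilon\to+0$. We also see that $I_G$ is a rational function without poles in the open simplex.

Put $t=z_{\min}$ and $y=z_{\max}\geq1/N$. By (\ref{eq_main_schwinger}),
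\begin{equation}\label{eq_log}
z_1\cdots z_N\,|I_G(z)|\leq C\int_0^\infty\chi(\lambda z)\,\frac{d\lambda}{\lambda}=C\sqrt{t/y}\,\left(4+\ln(y/t)\right).
\end{equation}
It remains to remove the logarithm. Let $\psi(t)$ be the supremum of the left side over all $z$ with $z_{\min}=t$. It is finite by (\ref{eq_log}) and semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic function of one variable either vanishes for small $t>0$ or is asymptotic to $ct^\kappa$ with $c\neq0$ as $t\to+0$; see \cite[Appendix A.2]{hormander}. Inequality (\ref{eq_log}) forces $\kappa\geq1/2$. This proves (\ref{eq_main_feynman}) and completes the proof of the theorem.\qed

\section{Consequences and discussion}

The exponent $1/2$ in (\ref{eq_main_feynman}) cannot be raised for the class of all diagrams. The example in the appendix of \cite{volkov_power} shows this, since (\ref{eq_forest}) reduces to $A_G$ for the diagrams considered there.

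The bound guarantees a finite Monte Carlo variance. Let a probability density on the simplex satisfy $\pi(z)\geq c\,z_{\min}^{\beta}/(z_1\cdots z_N)$ with $c>0$ and $0<\beta<1$. Then, for every diagram,
$$
\int\frac{|I_G(z)|^2}{\pi(z)}\,dz\leq C\int\frac{z_{\min}^{1-\beta}}{z_1\cdots z_N}\,dz<\infty .
$$
Densities of this form were used with $\beta\approx0.74$ in \cite{volkov_2015}, and with $\beta=0.75$ as a stabilizing term in \cite{volkov_total}, where no all-order guarantee of a finite variance was available.\footnote{The program of \cite{volkov_total} also merges two Feynman parameters and treats photon self-energy subdiagrams in another way. Our theorem concerns the method as defined in Section \ref{sec_method}.} In the variables $\ln z_l$, the bound says that the integrand decays exponentially in all directions. This gives the absolute convergence of lattice sums in these variables, of the kind used in \cite{easther}.

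A photon mass $m_\gamma$ multiplies $J_G$ by $\exp(-m_\gamma^2\sum\alpha_l)$, with the sum over photon lines. By dominated convergence, the contribution of each diagram tends to $\int I_G(z)\,dz$ as $m_\gamma\to0$.

The condition $M^2\leq m^2$ cannot be relaxed for $U_1$, although \cite{volkov_justification} allows any real $M^2$. Consider the two-loop ladder diagram, with the expression $A_G-A_G(U_1)_{G_1}-(L-U_1)_GA_{G_1}$. A one-loop vertex with photon parameter $z$ and lepton parameters of sum $y$ has
$$
W(M^2;y,z)=m^2y-M^2yz/(y+z).
$$
The second term of the expression gives $g\,(c_0/W+c_1/W^2)$, where $W=W(M^2;y_1,z_1)+W(m^2;y_2,z_2)$ and the indices $1,2$ refer to the inner and outer lines. Here $g\neq0$, the coefficients $c_0$ and $c_1$ depend only on the inner parameters, and $c_0\neq0$ is the coefficient of the one-loop UV divergence. Let $M^2>m^2$, and take $y_1\ll z_1$ and $z_2\ll y_2$. Rescaling the outer parameters then makes $W$ pass through zero, while the denominators of all other terms stay positive. So the integrand has a pole on a hypersurface inside the simplex and is not absolutely integrable.

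On the other hand, the proof allows more operators than (\ref{eq_U}). For $0<M<m$, put
\begin{gather*}
U\Gamma=\left[a(M^2)+Mb(M^2)+M^2c(M^2)\right]\gamma_\mu,\\
U\Sigma=r(m^2)+ms(m^2)+\left[s(M^2)+2Mr'(M^2)+2M^2s'(M^2)\right](\slashed p-m),
\end{gather*}
in the Minkowski notation of (\ref{eq_U}). This operator is a projector onto local terms and preserves the Ward identity. The two brackets are components of the off-shell value of $\Gamma$ and of the first derivative of $\Sigma$. So Lemma \ref{lem_good} holds for it by Lemma \ref{lem_off}(b), and the rest of the proof is unchanged. The theorem thus covers this operator and, by linearity of $UR_D$, any combination of such operators and those in (\ref{eq_U}) with weights of sum one. Whether this freedom improves the numerical integration has not been tested.

Two matters lie outside the theorem. We have not estimated how $C$ depends on the order and on the mass ratios, so the bound gives no numerical error bars. We have also not re-examined the equality of the sum over diagrams with the on-shell renormalized AMM. That is a combinatorial consequence of the Ward identities, derived in \cite{volkov_justification} on the assumption of a suitable regularization.

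\section*{References}
\begin{thebibliography}{99}
\bibitem{experiment} Fan X, Myers T G, Sukra B A D and Gabrielse G 2023 {\it Phys. Rev. Lett.} {\bf 130} 071801
\bibitem{muon_experiment} Aguillard D P {\it et al} (Muon $g-2$ Collaboration) 2026 arXiv:2606.17323
\bibitem{volkov_total} Volkov S 2024 {\it Phys. Rev.} D {\bf 110} 036001 (arXiv:2404.00649)
\bibitem{volkov_acat} Volkov S 2022 A flexible divergence elimination method for calculating lepton magnetic moments in quantum electrodynamics, arXiv:2202.03642
\bibitem{volkov_justification} Volkov S 2023 Calculation of lepton magnetic moments in quantum electrodynamics: a justification of the flexible divergence elimination method, arXiv:2308.11560
\bibitem{volkov_2015} Volkov S A 2016 {\it J. Exp. Theor. Phys.} {\bf 122} 1008 (arXiv:1507.06435)
\bibitem{ahhn} Aoyama T, Hayakawa M, Hirayama A and Nio M 2025 {\it Phys. Rev.} D {\bf 111} L031902
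\bibitem{easther} Easther R 2026 Rapid, high-precision numerical evaluation of multiloop Feynman diagrams, arXiv:2611.11292
\bibitem{hepp} Bogoliubov N N and Parasiuk O S 1957 {\it Acta Math.} {\bf 97} 227; Hepp K 1966 {\it Commun. Math. Phys.} {\bf 2} 301
\bibitem{volkov_power} Volkov S A 2019 Infrared and ultraviolet power counting on the mass shell in quantum electrodynamics, arXiv:1912.04885
\bibitem{polchinski} Polchinski J 1984 {\it Nucl. Phys.} B {\bf 231} 269
\bibitem{wetterich} Wetterich C 1993 {\it Phys. Lett.} B {\bf 301} 90
\bibitem{keller_kopper} Keller G and Kopper C 1991 {\it Phys. Lett.} B {\bf 273} 323; 1994 {\it Commun. Math. Phys.} {\bf 161} 515
\bibitem{yfs} Yennie D R, Frautschi S C and Suura H 1961 {\it Ann. Phys.} {\bf 13} 379
\bibitem{cvitanovic} Cvitanovi\'c P and Kinoshita T 1974 {\it Phys. Rev.} D {\bf 10} 3991
\bibitem{grozin} Grozin A G 2013 Introduction to effective field theories. 3. Bloch--Nordsieck effective theory, HQET, arXiv:1305.4245, Appendix C
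\bibitem{zimmermann} Zimmermann W 1969 {\it Commun. Math. Phys.} {\bf 15} 208
\bibitem{hormander} H\"ormander L 1983 {\it The Analysis of Linear Partial Differential Operators II} (Berlin: Springer)
\end{thebibliography}

\end{document}
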